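\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\id{\mathop{\rm id}}
\newcommand\omin{\otimes_{\rm min}}
\newcommand\omax{\otimes_{\rm max}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Groups that characterise the weak expectation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable group characterises the weak expectation property (WEP) if and only if it is non-amenable and its full C$^*$-algebra has the local lifting property. As a consequence, every non-amenable group detects injectivity of von Neumann algebras. We also construct a group that detects WEP although all of its proper subgroups are abelian.
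\end{abstract}
\maketitle

\section{Introduction}

This paper determines which discrete groups can take the place of a free group in Kirchberg's test \cite{kirchberg} for Lance's weak expectation property (WEP) \cite{lance}. Let $G$ be a countable group, and consider the equality
\begin{equation}\label{eq_test}
C^*(G)\omin \cl A = C^*(G)\omax \cl A
\end{equation}
for a unital C$^*$-algebra $\cl A$. In the terminology of Farenick, Kavruk, Paulsen and Todorov \cite{fkpt}, the group $G$ \emph{detects WEP} if \eqref{eq_test} forces $\cl A$ to have WEP, and it \emph{characterises WEP} if the converse holds as well. Those authors showed that $G$ characterises WEP when it contains $\bb F_2$ and $C^*(G)$ has the local lifting property (LLP), and they asked for necessary conditions.

A good deal has been learnt since then. Connes' embedding problem has a negative solution \cite{jnvwy}, so $C^*(\bb F_2)$ does not have WEP. The LLP fails for $SL_3(\bb Z)$ \cite{isw} and for $\bb F_2\times\bb F_2$ \cite{ioana,roydor1}, while the stronger lifting property (LP) holds for many groups of geometric origin \cite{ffw}. Closest to our subject is a theorem of Roydor \cite[Theorem C]{roydor2}: every separable unital non-nuclear C$^*$-algebra with LP can replace $C^*(\bb F_2)$ in Kirchberg's test. In that theorem LP cannot be weakened to LLP. Indeed, Pisier \cite{pisier} constructed a non-nuclear C$^*$-algebra with both LLP and WEP, and its tensor product with $C^*(\bb F_2)$ has a unique C$^*$-norm. This leaves a gap for groups, because the condition that is necessary for characterising WEP is LLP rather than LP.

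Our main result, Theorem \ref{th_main}, closes the gap: \emph{a countable group characterises WEP if and only if it is non-amenable and its full C$^*$-algebra has LLP.} Pisier's phenomenon therefore does not occur among group C$^*$-algebras. Since the conditions are exact, they have consequences for \emph{all} non-amenable groups, with no lifting hypothesis. If $G$ is non-amenable, then \eqref{eq_test} fails for every non-injective von Neumann algebra, and it fails for $\ell^\infty(\cl A)$ whenever $\cl A$ does not have WEP (Corollaries \ref{c_vn} and \ref{c_linf}).

The proof has two steps. The first uses the theorem of Gaboriau and Lyons \cite{gl} and finite models of an action of $\bb F_2$, in the way that Roydor \cite[Section 2]{roydor2} uses a Bernoulli cocycle and finite quotients. With LLP alone, this produces a completely positive map into matrices over the von Neumann algebra $L(\bb F_2)$, which cannot be used to estimate maximal tensor norms over $C^*(\bb F_2)$. The second step replaces every Fourier coefficient of this map by its squared modulus. The resulting map takes values in matrices over the \emph{full} C$^*$-algebra and is again completely positive. Squaring loses very little, because each relevant matrix entry is close to a single group element.

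The same device shows that LLP implies LP for a class of direct limits of groups (Theorem \ref{th_llp}). In the last section we show by example that a group can detect WEP without containing a free subgroup. Two problems are not settled here. We do not know whether every non-amenable group detects WEP, and we do not decide whether a non-amenable group with LLP must contain $\bb F_2$.

\section{Preliminaries}\label{s_prel}

All groups are countable. We write $u_g$ for the canonical unitaries of $C^*(G)$ and $\lambda_g$ for those of the group von Neumann algebra $L(G)$. Traces are normalised and denoted by $\tau$. The Fourier coefficients of $x\in L(G)$ are $\widehat x(g)=\tau(\lambda_g^*x)$. Unital completely positive (ucp) maps on $C^*(G)$ correspond to operator-valued positive definite functions on $G$ that take the value $1$ at the identity. We let $s_1,s_2$ be the generators of $\bb F_2$ and $(E_{x,y})$ the matrix units of $M_m$.

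A unital C$^*$-algebra $\cl B$ has \emph{LP} if every ucp map from $\cl B$ into a quotient of a unital C$^*$-algebra has a ucp lifting. It has \emph{LLP} if such liftings exist on every finite dimensional operator subsystem of $\cl B$. A pair $(\cl B,\cl A)$ is \emph{nuclear} if $\cl B\omin\cl A=\cl B\omax\cl A$.

Both tensor products are functorial for completely positive contractions, and the inclusion $\cl B\omax\cl A\subseteq\cl B^{**}\omax\cl A$ is isometric \cite[Chapter 3]{bo}. In particular, if $(\cl B,\cl A)$ is nuclear and the identity map of $\cl A_0$ factors through $\cl A$ by completely positive contractions, then $(\cl B,\cl A_0)$ is nuclear.

We use the following results of Kirchberg \cite{kirchberg}; see also \cite{ozawa} and \cite[Proposition 3.5]{fkpt}.

\begin{theorem}\label{th_k}
Let $\cl A$ and $\cl B$ be unital C$^*$-algebras.
\begin{enumerate}
\item $\cl A$ has WEP if and only if $(C^*(\bb F_2),\cl A)$ is nuclear.
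\item $\cl B$ has LLP if and only if $(\cl B,\cl B(\ell^2))$ is nuclear.
\item If $\cl B$ has LLP and $\cl A$ has WEP, then $(\cl B,\cl A)$ is nuclear.
\end{enumerate}
\end{theorem}

The next lemma is the criterion by which we shall recognise groups that detect WEP.

\begin{lemma}\label{l_crit}
Suppose that for every $\epsilon>0$ there exist $m\in\bb N$, unitaries $a_1,a_2\in M_m(C^*(G))$ and a ucp map $\psi:M_m(C^*(G))\to C^*(\bb F_2)^{**}$ with $\|\psi(a_i)-u_{s_i}\|\leq\epsilon$ for $i=1,2$. Then $G$ detects WEP.
\end{lemma}

\begin{proof}
Let $\varphi:C^*(\bb F_2)\to M_m(C^*(G))$ be the $*$-homomorphism with $\varphi(u_{s_i})=a_i$, and let $\psi\circ\varphi=V^*\pi(\cdot)V$ be a Stinespring dilation. Then
$$\|\pi(u_{s_i})V-Vu_{s_i}\|^2=\|2-2\,{\rm Re}\,(u_{s_i}^*\psi(a_i))\|\leq 2\epsilon .$$
By telescoping, $\|\psi(\varphi(u_f))-u_f\|\leq |f|\sqrt{2\epsilon}$ for every $f\in\bb F_2$ of word length $|f|$.

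Suppose that $(C^*(G),\cl A)$ is nuclear, so that $(M_m(C^*(G)),\cl A)$ is nuclear too. For a finite sum $x=\sum_f u_f\otimes x_f$ with $x_f\in\cl A$, we obtain
\begin{align*}
\|x\|_{\max}-\sqrt{2\epsilon}\sum_f|f|\,\|x_f\|
&\leq\|((\psi\circ\varphi)\otimes\id)(x)\|_{\max}\leq\|(\varphi\otimes\id)(x)\|_{\max}\\
&=\|(\varphi\otimes\id)(x)\|_{\min}\leq\|x\|_{\min}.
\end{align*}
Now let $\epsilon\to0$ and apply Theorem \ref{th_k} (1).
\end{proof}

Fix a free ultrafilter $\omega$ on $\bb N$, and write $\prod_\omega \cl M_k$ for the tracial ultraproduct of tracial von Neumann algebras $\cl M_k$. We call a tracial von Neumann algebra \emph{embeddable} if it has a trace preserving embedding into a tracial ultraproduct of matrix algebras. A group $\Lambda$ is \emph{hyperlinear} if $L(\Lambda)$ is embeddable, in which case so is every $M_m(L(\Lambda))$. Residually finite groups, and in particular free groups, are hyperlinear.

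We shall use LLP through the following variant of \cite[Corollary 1.7]{isw}.

\begin{lemma}\label{l_lift}
Suppose that $C^*(G)$ has LLP and that each $\cl M_k$ is embeddable. Let $\theta:C^*(G)\to\prod_\omega\cl M_k$ be ucp and let $S\subseteq G$ be finite. Then there are ucp maps $\theta_k:C^*(G)\to\cl M_k$ such that $(\theta_k(u_g))_k$ represents $\theta(u_g)$ for every $g\in S$.
\end{lemma}

\begin{proof}
Embed $\cl M_k$ in a tracial ultraproduct $\cl N_k$ of matrix algebras, and let $\cl E_k:\cl N_k\to\cl M_k$ be the trace preserving conditional expectation. Let $q_k:\cl P_k\to\cl N_k$ be the quotient map from the corresponding $\ell^\infty$-product of matrix algebras. The algebra $\cl P=\prod_k\cl P_k$ is injective, and the maps $q_k$ induce a $*$-homomorphism of $\cl P$ onto $\prod_\omega\cl N_k$.

By LLP, the restriction of $\theta$ to the operator system generated by $\{u_g:g\in S\}$ has a ucp lifting into $\cl P$. By injectivity, this lifting extends to a ucp map $(\rho_k)_k:C^*(G)\to\cl P$. Put $\theta_k=\cl E_k\circ q_k\circ\rho_k$. Each $\cl E_k$ fixes $\cl M_k$ and is contractive for the $2$-norm, so these maps are as required.
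\end{proof}

\section{Squaring Fourier Coefficients}\label{s_sq}

Let $\Lambda$ be a group. For $x\in L(\Lambda)$, set
$$x^{\sharp}=\sum_{f\in\Lambda}|\widehat x(f)|^2\,u_f\in C^*(\Lambda).$$
The series converges absolutely, as its coefficients sum to $\|x\|_2^2$. The operation $x\mapsto x^\sharp$ is not linear, but it preserves positivity when applied entrywise. The proof uses Fell's absorption principle, as does the familiar passage from maps on $L(\Lambda)$ to multipliers of $\Lambda$ \cite[Chapter 12]{bo}.

\begin{lemma}\label{l_sq}
If $(T_{i,j})\in M_n(L(\Lambda))$ is positive, then $(T_{i,j}^\sharp)\in M_n(C^*(\Lambda))$ is positive.
\end{lemma}

\begin{proof}
Let $\sigma$ be a unitary representation of $\Lambda$ on $H$ that is faithful on $C^*(\Lambda)$. Define a unitary $U$ on $\ell^2(\Lambda)\otimes H$ by $U(\delta_f\otimes\zeta)=\delta_f\otimes\sigma(f)\zeta$. For $x\in L(\Lambda)$, put
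$$\Delta(x)=U(x\otimes1)U^*\quad\mbox{and}\quad x'=JxJ\otimes1,$$
where $J$ is the canonical conjugation of $\ell^2(\Lambda)$. Since $\Delta$ is normal and $\Delta(\lambda_f)=\lambda_f\otimes\sigma(f)$, the operators $\Delta(x)$ and $y'$ commute for all $x,y\in L(\Lambda)$.

Write $T_{i,j}=\sum_p S_{p,i}^*S_{p,j}$ with $S_{p,i}\in L(\Lambda)$, and put $R_{p,q,i}=\Delta(S_{p,i})S_{q,i}'$. Then
$$\Delta(T_{i,j})\,T_{i,j}'=\sum_{p,q}R_{p,q,i}^*R_{p,q,j},$$
so the matrix $(\Delta(T_{i,j})T_{i,j}')$ is positive.

It remains to compress each entry to $\delta_e\otimes H$. For $x\in L(\Lambda)$ and $\zeta,\eta\in H$,
$$x'(\delta_e\otimes\zeta)=\sum_f\overline{\widehat x(f)}\,\delta_{f^{-1}}\otimes\zeta,\qquad
\Delta(x)^*(\delta_e\otimes\eta)=\sum_f\overline{\widehat x(f)}\,\delta_{f^{-1}}\otimes\sigma(f)^*\eta .$$
The inner product of these two vectors is $\sum_f|\widehat x(f)|^2\langle\sigma(f)\zeta,\eta\rangle$. Thus the compression of $\Delta(x)x'$ is $\sigma(x^\sharp)$, and the result follows.
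\end{proof}

\begin{proposition}\label{p_sq}
For every ucp map $\theta:C^*(G)\to M_m(L(\Lambda))$ there is a ucp map $\Theta:C^*(G)\to M_m(C^*(\Lambda))$ such that
$$\Theta(u_g)_{x,y}=(\theta(u_g)_{x,y})^\sharp,\qquad g\in G,\quad 1\leq x,y\leq m.$$
\end{proposition}

\begin{proof}
Given $g_1,\dots,g_n\in G$, apply Lemma \ref{l_sq} to the positive matrix $(\theta(u_{g_i^{-1}g_j}))_{i,j}\in M_{nm}(L(\Lambda))$. This shows that the formula defines a positive definite function on $G$. Its value at the identity is $1$, because $1^\sharp=1$ and $0^\sharp=0$.
\end{proof}

Every entry of $\Theta(u_g)$ has non-negative coefficients with sum at most $1$. For such an element of $C^*(\Lambda)$, a single large coefficient gives an estimate in norm:
\begin{equation}\label{eq_mass}
\Big\|\sum_f p(f)u_f-u_{f_0}\Big\|\leq2(1-p(f_0))\qquad\mbox{if } p\geq0\mbox{ and }\sum_fp(f)\leq1 .
\end{equation}

\section{Characterisations of WEP via Non-Amenable Groups}\label{s_main}

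Our substitute for a free subgroup is the theorem of Gaboriau and Lyons \cite{gl}.

\begin{theorem}\label{th_gl}
If $G$ is non-amenable, then there are essentially free measure preserving actions of $G$ and of $\bb F_2$ on a standard non-atomic probability space $(X,\mu)$ such that almost every $\bb F_2$-orbit is contained in a $G$-orbit.
\end{theorem}

We also need the fact that actions of free groups have finite models; compare \cite{paunescu}. Let $D_k\subseteq M_k$ be the diagonal algebra, and let $v_f$, $f\in\bb F_2$, be the canonical unitaries of $L^\infty(X)\rtimes\bb F_2$.

\begin{lemma}\label{l_model}
Let $\bb F_2$ act on $(X,\mu)$, preserving the measure. There are actions of $\bb F_2$ on the sets $\{1,\dots,k\}$, $k\in\bb N$, and a trace preserving embedding
$$\kappa:L^\infty(X)\rtimes\bb F_2\to{\textstyle\prod_\omega}M_k(L(\bb F_2))$$
that maps $L^\infty(X)$ into $\prod_\omega (D_k\otimes1)$ and maps $v_f$ to the class of the sequence $\big(\sum_{x=1}^k E_{fx,x}\otimes\lambda_f\big)_k$.
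\end{lemma}

\begin{proof}
Choose a trace preserving embedding $\kappa_0:L^\infty(X)\to\prod_\omega D_k$, and fix $s\in\{s_1,s_2\}$. For a finite partition $(Y_i)$ of $X$, the projections $\kappa_0(1_{Y_i})$ and $\kappa_0(1_{sY_i})$ are represented by two partitions of $\{1,\dots,k\}$. Corresponding parts have the same density in the limit, so a sequence of permutation matrices conjugates the first family of projections to the second. A diagonal argument over an increasing sequence of partitions that generates the $\sigma$-algebra gives a single sequence of permutations that works for all measurable sets.

Since $\bb F_2$ is free, the permutations chosen for $s_1$ and $s_2$ define actions of $\bb F_2$. The formulae in the statement then give a $*$-homomorphism on the algebraic crossed product. It preserves the trace, because $\tau(\lambda_f)=0$ for $f\neq e$, and hence it extends to the von Neumann algebra.
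\end{proof}

\begin{proposition}\label{p_fact}
Suppose that $G$ is non-amenable and that $C^*(G)$ has LLP. For every $\epsilon>0$ there exist $m\in\bb N$, unitaries $a_1,a_2\in M_m(C^*(G))$ and a ucp map $\psi:M_m(C^*(G))\to C^*(\bb F_2)$ with $\|\psi(a_i)-u_{s_i}\|\leq\epsilon$ for $i=1,2$.
\end{proposition}

\begin{proof}
Take the actions of Theorem \ref{th_gl}, and let $w_g$, $g\in G$, be the canonical unitaries of $\cl M=L^\infty(X)\rtimes G$. For $f\in\bb F_2$, the sets
$$X_{f,g}=\{x\in X: fx=gx\},\qquad g\in G,$$
partition $X$ up to a null set. The unitaries $v_f=\sum_gw_g1_{X_{f,g}}$ form a representation of $\bb F_2$ that implements its action on $L^\infty(X)$. By freeness, $\tau(bv_f)=0$ for $b\in L^\infty(X)$ and $f\neq e$. Hence these unitaries and $L^\infty(X)$ generate a copy $\cl N\subseteq\cl M$ of $L^\infty(X)\rtimes\bb F_2$.

Let $\cl E:\cl M\to\cl N$ be the trace preserving conditional expectation, and let $\kappa$ be the embedding of Lemma \ref{l_model}. Define a ucp map
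$$\theta:C^*(G)\to{\textstyle\prod_\omega}M_k(L(\bb F_2)),\qquad\theta(u_g)=\kappa(\cl E(w_g)).$$
In the rest of the proof, $s$ ranges over $\{s_1,s_2\}$. Since $w_g1_{X_{s,g}}=v_s1_{X_{s,g}}$, we have
\begin{equation}\label{eq_corr}
\tau\big(\kappa(v_s)^*\,\theta(u_g)\,\kappa(1_{X_{s,g}})\big)=\mu(X_{s,g}),\qquad g\in G.
\end{equation}

Assume that $\epsilon<1$ and put $\delta=\epsilon/4$. Choose a finite set $S\subseteq G$ with $\sum_{g\in S}\mu(X_{s,g})>1-\delta$ for both values of $s$. Lemma \ref{l_lift} provides ucp maps $\theta_k:C^*(G)\to M_k(L(\bb F_2))$ that represent $\theta$ on $S$. For each $s$, represent the orthogonal projections $\kappa(1_{X_{s,g}})$, $g\in S$, by pairwise disjoint sets $V_{k,s,g}\subseteq\{1,\dots,k\}$. Then \eqref{eq_corr} reads
\begin{equation}\label{eq_corr2}
\lim_{k\to\omega}\ \frac1k\sum_{x\in V_{k,s,g}}\tau\big(\lambda_s^*\,\theta_k(u_g)_{sx,x}\big)=\mu(X_{s,g}),\qquad g\in S.
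\end{equation}
Put $c_k(s,x)=g$ if $x\in V_{k,s,g}$, and $c_k(s,x)=e$ if $x$ lies in none of these sets. Summing \eqref{eq_corr2} over $g\in S$, we find $m\in\bb N$ such that the numbers
$$z(s,x)=\tau\big(\lambda_s^*\,\theta_m(u_{c_m(s,x)})_{sx,x}\big)$$
satisfy $\frac1m\sum_x|z(s,x)|>1-\delta$ for both values of $s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_z}
\frac1m\sum_{x=1}^m|z(s,x)|^2>1-2\delta .
\end{equation}

Let $\Theta:C^*(G)\to M_m(C^*(\bb F_2))$ be obtained from $\theta_m$ by Proposition \ref{p_sq}, and define
$$a_i=\sum_{x=1}^mE_{s_ix,x}\otimes u_{c_m(s_i,x)},\qquad
\psi\big((b_{x,y})\big)=\frac1m\sum_{x,y=1}^m\Theta(b_{x,y})_{x,y}.$$
Each $a_i$ is the product of a permutation matrix and a diagonal unitary. The map $\psi$ is the compression of $\id_{M_m}\otimes\,\Theta$ by the unit vector $m^{-1/2}\sum_xe_x\otimes e_x$, so it is ucp. Finally,
$$\psi(a_i)=\frac1m\sum_{x=1}^m\big(\theta_m(u_{c_m(s_i,x)})_{s_ix,x}\big)^\sharp .$$
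This element has non-negative coefficients with sum at most $1$, and its coefficient at $s_i$ is the left hand side of \eqref{eq_z} with $s=s_i$. By \eqref{eq_mass}, $\|\psi(a_i)-u_{s_i}\|\leq4\delta=\epsilon$.
\end{proof}

\begin{theorem}\label{th_main}
For a countable group $G$, the following statements are equivalent:
\begin{enumerate}
\item $G$ characterises WEP;
\item $G$ is non-amenable and $C^*(G)$ has LLP.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). The algebra $\cl B(\ell^2)$ has WEP, so $(C^*(G),\cl B(\ell^2))$ is nuclear. By Theorem \ref{th_k} (2), $C^*(G)$ has LLP. If $G$ were amenable, then $C^*(G)$ would be nuclear and every unital C$^*$-algebra would have WEP. This is false for the reduced C$^*$-algebra of $\bb F_2$ \cite{lance}.

(2) $\Rightarrow$ (1). By Proposition \ref{p_fact} and Lemma \ref{l_crit}, $G$ detects WEP. By Theorem \ref{th_k} (3), every unital C$^*$-algebra with WEP satisfies \eqref{eq_test}.
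\end{proof}

If $\cl A$ is large enough, then \eqref{eq_test} itself supplies the lifting property. This removes every hypothesis on $G$ other than non-amenability.

\begin{proposition}\label{p_large}
Let $G$ be non-amenable, and let $\cl A$ be a unital C$^*$-algebra through which the identity map of $\prod_nM_n$ factors by completely positive contractions. Then $(C^*(G),\cl A)$ is nuclear if and only if $C^*(G)$ has LLP and $\cl A$ has WEP.
\end{proposition}

\begin{proof}
The identity map of $\cl B(\ell^2)$ factors through $\prod_nM_n$ by ucp maps: compress to the upper left corners, and return by a weak$^*$ limit along $\omega$. So if $(C^*(G),\cl A)$ is nuclear, then $(C^*(G),\cl B(\ell^2))$ is nuclear, and $C^*(G)$ has LLP. Theorem \ref{th_main} now shows that $\cl A$ has WEP. The converse is Theorem \ref{th_k} (3).
\end{proof}

We can now list all nuclear pairs that consist of a full group C$^*$-algebra and a von Neumann algebra.

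\begin{corollary}\label{c_vn}
Let $G$ be a countable group and $\cl M$ a von Neumann algebra. Then $C^*(G)\omin\cl M=C^*(G)\omax\cl M$ if and only if at least one of the following holds:
\begin{enumerate}
\item $G$ is amenable;
\item $\cl M$ is nuclear as a C$^*$-algebra;
\item $C^*(G)$ has LLP and $\cl M$ is injective.
\end{enumerate}
In particular, the two norms differ whenever $G$ is non-amenable and $\cl M$ is non-injective.
\end{corollary}

\begin{proof}
A von Neumann algebra has WEP if and only if it is injective \cite{ozawa}. Hence each of the three conditions is sufficient, and (2) implies that $\cl M$ is injective.

Suppose that (1) and (2) fail. By Wassermann's theorem \cite[Corollary 1.9]{wassermann}, $\cl M$ contains a C$^*$-subalgebra isomorphic to $\prod_nM_n$. This subalgebra is injective, so it is the range of a completely positive contractive projection on $\cl M$. Proposition \ref{p_large} therefore applies.
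\end{proof}

\begin{corollary}\label{c_linf}
Let $G$ be non-amenable and let $\cl A$ be a unital C$^*$-algebra. If $(C^*(G),\ell^\infty(\cl A))$ is nuclear, then $\cl A$ has WEP.
\end{corollary}

\begin{proof}
If the irreducible representations of $\cl A$ have bounded finite dimension, then $\cl A$ is nuclear and has WEP. Otherwise, given $n$, choose an irreducible representation $\pi$ and a projection $p$ of rank $n$ on its Hilbert space. By Kadison's transitivity theorem, the compression $a\mapsto p\pi(a)p$ restricts to a $*$-homomorphism from $\{a\in\cl A:\pi(a)p=p\pi(a)\}$ onto $M_n$. By the Choi--Effros lifting theorem \cite[Appendix C]{bo}, it has a completely positive contractive right inverse.

Taking the product over $n$, we see that Proposition \ref{p_large} applies to $\ell^\infty(\cl A)$, which therefore has WEP. Since the identity map of $\cl A$ factors through $\ell^\infty(\cl A)$ by $*$-homomorphisms, $\cl A$ has WEP as well.
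\end{proof}

\section{From Local to Global Liftings}\label{s_llp}

For separable C$^*$-algebras, LLP does not imply LP: Pisier's algebra is a counterexample \cite{roydor2}. To our knowledge the implication is open for the C$^*$-algebras of countable groups; see the discussion in \cite{ffw}. Proposition \ref{p_sq} rules out counterexamples obtained as direct limits of hyperlinear groups with LP.

\begin{theorem}\label{th_llp}
Let $G$ be the direct limit of a sequence of group homomorphisms $G_1\to G_2\to\cdots$, not necessarily injective. Suppose that each $G_k$ is hyperlinear and that each $C^*(G_k)$ has LP. If $C^*(G)$ has LLP, then it has LP.
\end{theorem}

\begin{proof}
Let $q_k:C^*(G_k)\to C^*(G)$ be the canonical $*$-homomorphism. For $g\in G$, choose a preimage in some $G_j$, and let $g_k$ denote its image in $G_k$ for $k\geq j$. For fixed $g,h\in G$ we have $g_kh_k=(gh)_k$ for all large $k$. Hence $u_g\mapsto(\lambda_{g_k})_k$ defines a unital $*$-homomorphism $C^*(G)\to\prod_\omega L(G_k)$.

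Let $S\subseteq G$ be finite and let $0<\epsilon<1$. By Lemma \ref{l_lift}, there are an index $k$ and a ucp map $\theta:C^*(G)\to L(G_k)$ with $\|\theta(u_g)-\lambda_{g_k}\|_2<\epsilon$ for all $g\in S$. The Fourier coefficient of $\theta(u_g)$ at $g_k$ then has modulus greater than $1-\epsilon$. Proposition \ref{p_sq} and \eqref{eq_mass} give a ucp map $\Theta:C^*(G)\to C^*(G_k)$ with
$$\|q_k(\Theta(u_g))-u_g\|\leq\|\Theta(u_g)-u_{g_k}\|\leq4\epsilon,\qquad g\in S.$$

Now let $\phi$ be a ucp map from $C^*(G)$ into a quotient C$^*$-algebra. Since $C^*(G_k)$ has LP, the map $\phi\circ q_k$ is liftable, and hence so is $\phi\circ q_k\circ\Theta$. Thus $\phi$ is a point-norm limit of liftable maps. By Arveson's theorem \cite[Theorem 6]{arveson}, such a limit is liftable when the domain is separable.
\end{proof}

\begin{example}
The properties LLP and LP are equivalent for $C^*(A\rtimes\bb F_r)$ whenever $A$ is a countable locally finite group and $r$ is finite.
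\end{example}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be the automorphisms of $A$ given by the free generators, and write $A$ as an increasing union of finite subgroups $A_k$. Let $B_k$ be the finite group generated by $A_k$ and the subgroups $\alpha_i(A_k)$. Let $G_k$ be the multiple HNN extension of $B_k$ along the isomorphisms $\alpha_i:A_k\to\alpha_i(A_k)$. The direct limit of the groups $G_k$ is $A\rtimes\bb F_r$. Each $G_k$ is finitely generated and virtually free. It is therefore residually finite, and $C^*(G_k)$ has LP \cite[Theorem 1.2]{ffw}.
\end{proof}

\section{Detection without Free Subgroups}\label{s_monster}

A finitely generated linear group that detects WEP must contain $\bb F_2$ \cite[Proposition 3.7]{fkpt}. We show that this fails for general groups. We follow Olshanskii's construction of monsters as limits of hyperbolic groups \cite{olshanskii}. At each step the free subgroups already chosen may be destroyed, but we retain enough of each to induce representations from it.

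\begin{definition}
A \emph{chart} for a homomorphism $\iota:\bb F_2\to\Gamma$ consists of a finitely generated subgroup $K\subseteq\bb F_2$ and a finitely supported non-negative unit vector $\xi\in\ell^2(\bb F_2/K)$, such that $\iota$ is injective on the union of the cosets in the support of $\xi$. This union is the \emph{domain} of the chart. The \emph{defect} of the chart is $\max_i(1-\langle s_i\xi,\xi\rangle)$.
\end{definition}

In particular, $\iota$ is injective on $K$. Below, $f_1K,\dots,f_nK$ are the cosets in the support of $\xi$, and $\xi_i=\xi(f_iK)$.

\begin{lemma}\label{l_chart}
If $\iota:\bb F_2\to\Gamma$ has a chart of defect at most $\epsilon$, then there is a ucp map $\psi:C^*(\Gamma)\to C^*(\bb F_2)$ with $\|\psi(u_{\iota(s)})-u_s\|\leq2\epsilon$ for $s\in\{s_1,s_2\}$.
\end{lemma}

\begin{proof}
Let $\cl E:C^*(\Gamma)\to C^*(\iota(K))\cong C^*(K)\subseteq C^*(\bb F_2)$ be the canonical conditional expectation, and put
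$$\psi(b)=\sum_{i,j}\xi_i\xi_j\,u_{f_i}\,\cl E\big(u_{\iota(f_i)}^*\,b\,u_{\iota(f_j)}\big)\,u_{f_j}^* .$$
This map is completely positive. It is unital, since $\iota(f_i^{-1}f_j)\in\iota(K)$ only when $i=j$.

The element $\psi(u_{\iota(s)})$ has non-negative coefficients, and their sum is at most $1$, as one sees by applying the trivial character. Each pair $(i,j)$ with $sf_jK=f_iK$ contributes $\xi_i\xi_j u_s$. So the coefficient at $s$ is at least $\langle s\xi,\xi\rangle$, and \eqref{eq_mass} completes the proof.
\end{proof}

\begin{lemma}\label{l_refine}
Let $\Gamma$ be a torsion-free hyperbolic group and let $e\neq h\in\Gamma$. Suppose that $\iota:\bb F_2\to\Gamma$ has a chart $(K,\xi)$ of defect less than $\epsilon$, with $\iota(K)$ quasiconvex. Then $\iota$ has a chart $(K',\xi')$ of defect less than $\epsilon$ such that $\iota(K')$ is quasiconvex and contains no conjugate of a non-trivial power of $h$.
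\end{lemma}

\begin{proof}
We identify $K$ with $\iota(K)$. Suppose that $gh^rg^{-1}\in K$ with $r\neq0$. Then both endpoints of the quasigeodesic $g\langle h\rangle$ lie in the limit set of $K$. By quasiconvexity, $g\langle h\rangle$ lies within a distance of $K$ that does not depend on $g$ or $r$. Hence $g\in KB$ for a fixed finite set $B\subseteq\Gamma$. Let $W$ consist of one generator for each non-trivial group $K\cap b\langle h\rangle b^{-1}$, $b\in B$. Every non-trivial element of $K$ that is conjugate in $\Gamma$ to a power of $h$ is then conjugate in $K$ to a power of an element of the finite set $W$.

Since $K$ is free, some term $N$ of its lower central series is disjoint from $W$, and $K/N$ is torsion-free and nilpotent. Consequently, $N$ contains no conjugate of a non-trivial power of $h$.

Let $T$ be the set of those elements $f_i^{-1}sf_j$, with $s\in\{s_1,s_2\}$, that lie in $K$. Given $\delta>0$, amenability of $K/N$ provides a non-negative unit vector $\eta_0\in\ell^2(K/N)$, supported on finitely many distinct cosets $k_aN$, with $\langle t\eta_0,\eta_0\rangle>1-\delta$ for all $t\in T$. Let $K'$ be generated by those elements $k_a^{-1}tk_b$, with $t\in T$, that lie in $N$. Then $K'\subseteq N$, and $K'$ is quasiconvex in $\Gamma$ because it is a finitely generated subgroup of a quasiconvex free group.

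Define $\xi'(f_ik_aK')=\xi_i\,\eta_0(k_aN)$, and let $\xi'$ vanish on all other cosets. The domain of $(K',\xi')$ is contained in that of $(K,\xi)$. For $s\in\{s_1,s_2\}$, the choice of $K'$ gives
$$\langle s\xi',\xi'\rangle=\sum_{sf_jK=f_iK}\xi_i\xi_j\,\langle f_i^{-1}sf_j\eta_0,\eta_0\rangle\geq(1-\delta)\langle s\xi,\xi\rangle .$$
It remains to take $\delta$ small enough.
\end{proof}

The small cancellation theory that we need is contained in the following case of a theorem of Minasyan \cite[Theorem 1]{minasyan}.

\begin{theorem}\label{th_min}
Let $H$ be a non-elementary subgroup of a torsion-free hyperbolic group $\Gamma$. Let $Q\subseteq\Gamma$ be a quasiconvex subset such that $H\not\subseteq P_1Q^{-1}QP_2$ for all finite sets $P_1,P_2\subseteq\Gamma$. Then there is a homomorphism of $\Gamma$ onto a non-elementary torsion-free hyperbolic group that is surjective on $H$, is injective on $Q$, and maps quasiconvex subsets of $Q$ to quasiconvex sets.
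\end{theorem}

\begin{theorem}\label{th_monster}
Every non-elementary torsion-free hyperbolic group $\Gamma$ has a torsion-free quotient $G$ that detects WEP and is generated by each pair of its non-commuting elements. In particular, every proper subgroup of $G$ is abelian, and $G$ does not contain $\bb F_2$.
\end{theorem}

\begin{proof}
Enumerate the pairs of elements of $\Gamma$ as $(h_n,h_n')$, $n\in\bb N$. We construct successive quotients $\Gamma=\Gamma_1\to\Gamma_2\to\cdots$, each of which is non-elementary, torsion-free and hyperbolic. The group $\Gamma_n$ will come with homomorphisms $\iota_j:\bb F_2\to\Gamma_n$ for $j\leq n$, compatible with the quotient maps. Each $\iota_j$ will have a chart $(K_j,\xi^{(j)})$, depending on $n$, of defect less than $1/j$ and with $\iota_j(K_j)$ quasiconvex.

Suppose that $\Gamma_n$ and $\iota_1,\dots,\iota_{n-1}$ have been constructed. Let $\iota_n$ be an embedding of $\bb F_2$ onto a quasiconvex subgroup of $\Gamma_n$. It has a chart of defect $0$ with $K_n=\bb F_2$. If the images of $h_n$ and $h_n'$ in $\Gamma_n$ commute, set $\Gamma_{n+1}=\Gamma_n$. Otherwise these images generate a non-elementary subgroup $H$. Let $h$ be the image of $h_n$. By Lemma \ref{l_refine}, we may assume that no $\iota_j(K_j)$ contains a conjugate of a non-trivial power of $h$.

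Let $Q\subseteq\Gamma_n$ be the union of the images of the domains of the $n$ charts. It is a finite union of left cosets of quasiconvex subgroups, so it is quasiconvex. We claim that, for finite sets $P_1$ and $P_2$, no sufficiently large power of $h$ lies in $P_1Q^{-1}QP_2$.

Indeed, suppose that $h^N$ lies in this set. Then $h^N=p\,l\,p'\,l'p''$, where $p,p',p''$ belong to a fixed finite set, $l\in L$, $l'\in L'$, and $L,L'$ are among the groups $\iota_j(K_j)$. By thinness of polygons and quasiconvexity, each $h^i$ with $0\leq i\leq N$ lies within a distance $D$ of $pL\cup p\,l\,p'L'$, where $D$ does not depend on $N$. If $N$ is large, two distinct powers of $h$ therefore lie in the same set $pLb$, or in the same set $p\,l\,p'L'b$, for some $b$ of length at most $D$. A non-trivial power of $h$ is then conjugate into $L$ or $L'$. This contradiction proves the claim.

Let $\Gamma_{n+1}$ be the quotient provided by Theorem \ref{th_min}. The quotient map is injective on $Q$, so the charts remain charts, with unchanged defects. The image of each $K_j$ remains quasiconvex, since this is true of one of its left cosets. This completes the induction.

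Let $G$ be the direct limit of the groups $\Gamma_n$. It is torsion-free. If the images of $h_n$ and $h_n'$ do not commute in $G$, then they generate $\Gamma_{n+1}$, and hence they generate $G$.

Fix $j$. For $n\geq j$, Lemma \ref{l_chart} gives a ucp map $\psi_n:C^*(\Gamma_n)\to C^*(\bb F_2)$ with $\|\psi_n(u_{\iota_j(s_i)})-u_{s_i}\|\leq2/j$. For $g\in G$, choose a preimage in $\Gamma$, let $g_n$ be its image in $\Gamma_n$, and put
$$\psi(u_g)=\lim_{n\to\omega}\psi_n(u_{g_n})\in C^*(\bb F_2)^{**},$$
the limit being taken in the weak$^*$ topology. Any two preimages of $g$ agree in $\Gamma_n$ for large $n$, so this defines a positive definite function on $G$. We obtain a ucp map $\psi:C^*(G)\to C^*(\bb F_2)^{**}$ that sends the image of $\iota_j(s_i)$ to within $2/j$ of $u_{s_i}$. As $j$ is arbitrary, Lemma \ref{l_crit} shows that $G$ detects WEP.
\end{proof}

Starting from a hyperbolic group with property (T), we obtain an example with property (T). Our construction gives no control over LLP, and so it does not answer the second of the following questions.

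\begin{question}
Does every non-amenable group detect WEP? By Corollary \ref{c_linf}, this is so if one may replace $\cl A$ by $\ell^\infty(\cl A)$ in \eqref{eq_test}.
\end{question}

\begin{question}
Is there a non-amenable group without free subgroups whose full C$^*$-algebra has LLP? By Theorem \ref{th_main}, these are exactly the groups that characterise WEP without containing $\bb F_2$.
\end{question}

\end{document}
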